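\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\nc}{\mathrm{NC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cck}{\kappa^{\,\omega\,|\,\varphi,\psi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title{A trace formula for cyclic conditional freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arizmendi, C\'ebron and Gilliers
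which characterizes cyclic conditional freeness by the vanishing of mixed
cumulants and reduces it to cyclic freeness. Both the inverse Markov--Krein
transform and the cyclic moment-cumulant formula are traces of finite rank
perturbations. A single elementary formula for such traces shows that the
three conditions of the theorem express the vanishing of one and the same
quantity. It also computes the mixed cumulants when they do not vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In non-commutative probability, random variables are elements of an algebra,
expectations are linear functionals, and an independence is a rule for
computing mixed moments. Such a rule becomes much easier to use once it is
translated into \emph{cumulants}. The model is Speicher's theorem
\cite{Spe94}: subalgebras are free exactly when their mixed free cumulants
vanish. Similar theorems hold for independences with two functionals, such as
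conditional freeness \cite{BLS96} and infinitesimal freeness \cite{FN10}.

Random matrices and their finite rank perturbations have led to
\emph{cyclic} independences, in which one of the functionals plays the role of
a non-normalized trace. Cyclic monotone independence is due to Collins, Hasebe
and Sakuma \cite{CHS18}, and cyclic Boolean independence to Arizmendi, Hasebe
and Lehner \cite{AHL23}. Both are special cases of the \emph{cyclic
conditional freeness} of C\'ebron and Gilliers \cite{CG22}, which involves
three functionals.

Arizmendi, C\'ebron and Gilliers \cite{ACG23} found the cumulants of this last
independence and proved that they characterize it. Their proof, the only one
we know of, has several stages. They construct cyclically free copies of the
algebra by means of the product of \cite{CG22}, define auxiliary cumulants by
Lehner's version of Good's formula \cite{Leh04}, and identify these by showing
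that crossing partitions do not contribute. They then control the inverse
Markov--Krein transform by expanding Boolean cumulants into conditional ones,
and they obtain the converse implication from a uniqueness argument. In this
note, all these stages are replaced by one computation of a trace, which is
applied twice.

\subsection{Main Contributions}

Throughout, $\cA$ is a unital complex algebra, $\psi$ and $\varphi$ are unital
linear functionals on $\cA$, and $\omega$ is a tracial linear functional with
arbitrary value $\omega(1_\cA)$. No positivity is assumed, and $\psi,\varphi$
need not be tracial. We fix an arbitrary family $(\cA_i)_{i\in I}$ of
subalgebras containing $1_\cA$ (see Remark~\ref{rk:nonunital} for subalgebras
without the unit).

An element is \emph{centered} if it belongs to $\ker\psi$. A sequence
$(a_1,\dots,a_n)$ with $a_k\in\cA_{i_k}$ is \emph{mixed} if the $i_k$ are not
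all equal, \emph{alternating} if $i_k\neq i_{k+1}$ for $k<n$, and
\emph{cyclically alternating} if moreover $n\geq2$ and $i_n\neq i_1$.

\begin{definition}[\cite{BLS96,CG22,ACG23}]
The $\cA_i$ are \emph{conditionally free} relatively to $(\psi,\varphi)$ if,
for both $\chi=\psi$ and $\chi=\varphi$,
\begin{equation}\label{eq:cfree}
\chi(a_1\cdots a_n)=\chi(a_1)\cdots\chi(a_n)
\end{equation}
on alternating sequences of centered elements. For $\chi=\psi$, this is
freeness. They are \emph{cyclically conditionally free} relatively to
$(\psi,\varphi,\omega)$ if, in addition,
\[
\omega(a_1\cdots a_n)=\varphi(a_1)\cdots\varphi(a_n)
\]
on cyclically alternating sequences of centered elements. The case
$\varphi=\psi$, where the right-hand side is zero, is called \emph{cyclic
freeness} relatively to $(\psi,\omega)$.
\end{definition}

Let $T(\cA)=\CC1\oplus\bar T(\cA)$ be the tensor algebra, with
$\bar T(\cA)=\bigoplus_{n\geq1}\cA^{\otimes n}$. Pure tensors are called
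\emph{words}. We write $\varepsilon(P)$ for the constant term of
$P\in T(\cA)$, and $m\colon T(\cA)\to\cA$ for the unital homomorphism
$a_1\otimes\cdots\otimes a_n\mapsto a_1\cdots a_n$. The functionals
$\psi,\varphi,\omega$ are extended to $T(\cA)$ by composition with $m$. A
sequence of multilinear functionals on $\cA$ is regarded as a linear
functional on $T(\cA)$ which vanishes at $1$.

The Boolean cumulants of a unital functional $\chi$ are defined by the
recursion
\begin{equation}\label{eq:boolean}
\chi(a_1\cdots a_n)=\sum_{k=1}^n\beta^\chi(a_1,\dots,a_k)\,
\chi(a_{k+1}\cdots a_n).
\end{equation}
The \emph{inverse Markov--Krein transform} of $\chi$ is the functional
$[\chi]$ on $T(\cA)$ given by $[\chi](1)=1$ and
\begin{equation}\label{eq:MK}
[\chi](a_1\otimes\cdots\otimes a_n)
=\sum_{\emptyset\neq V=\{v_1<\dots<v_r\}\subset[n]}\ \prod_{k=1}^r
\beta^\chi(a_{v_k},a_{v_k+1},\dots,a_{v_{k+1}-1}).
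\end{equation}
Here $[n]=\{1,\dots,n\}$, $v_{r+1}=v_1+n$, and the indices of the letters are
read modulo $n$. The sum is invariant under rotation of the word, so $[\chi]$
is tracial. Hence
\[
D\omega:=\omega-[\varphi]+(1-\omega(1_\cA))[\psi]
\]
is a tracial functional on $T(\cA)$, and $D\omega(1)=0$.

Place $[n]$ clockwise on a circle. The \emph{gaps} of a non-empty set
$V\subset[n]$ are the $|V|$ arcs, possibly empty, which lie strictly between
cyclically consecutive points of $V$. Each gap is ordered clockwise. If $V$ is
a block of a non-crossing partition $\pi\in\nc(n)$, any other block $B$ lies
in a single gap and inherits its order $\prec_V$. We denote by $a_V$ the
subword indexed by $V$ in increasing order, and by $a_{(B,\prec_V)}$ the
subword indexed by $B$ in the order $\prec_V$. Let $\kappa^\psi$ and
$\kappa^{\varphi|\psi}$ be the free and the conditional cumulants, recalled in
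Section~\ref{sec:background}.

\begin{definition}[{\cite[Definition 1.13]{ACG23}}]
The \emph{cyclic conditional cumulants} $\cck$ are defined recursively by
\begin{equation}\label{eq:defcumulants}
D\omega(a_1\otimes\cdots\otimes a_n)
=\sum_{\pi\in\nc(n)}\ \sum_{V\in\pi}\cck(a_V)
\prod_{B\in\pi,\ B\neq V}\kappa^\psi(a_{(B,\prec_V)}).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.15]{ACG23}}]\label{th:main}
Let $t\in\CC$. The following are equivalent:
\begin{enumerate}
\item the $\cA_i$ are cyclically conditionally free relatively to
$(\psi,\varphi,\omega)$;
\item the $\cA_i$ are conditionally free relatively to $(\psi,\varphi)$, and
the subalgebras $T(\cA_i)$ of $T(\cA)$ are cyclically free relatively to
$(\psi,\,\omega-[\varphi]+t[\psi])$;
\item the cumulants $\kappa^\psi$, $\kappa^{\varphi|\psi}$ and $\cck$ vanish
on all mixed sequences.
\end{enumerate}
\end{theorem}
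\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{remark}
Item (2) spells out what \cite{ACG23} calls cyclic freeness with respect to a
triple. The coefficient of $[\psi]$ is $-(1-\omega(1_\cA))$ in the statement
given there and $1-\omega(1_\cA)$ in its proof; the parameter $t$ covers both.
Also, \cite[Definition 1.6]{ACG23} is misprinted with $0$ on the right-hand
side of \eqref{eq:cfree}. We use the definition of \cite{BLS96}, to which it
refers.
\end{remark}

We deduce Theorem~\ref{th:main} from an identity which holds for every tracial
$\omega$. Given a word $a_1\otimes\cdots\otimes a_n$ and a possibly empty set
$V=\{v_1<\dots<v_r\}\subset[n]$, write
\[
a_1\cdots a_n=g_0\,a_{v_1}\,g_1\cdots a_{v_r}\,g_r ,
\]
where $g_0,\dots,g_r\in\cA$ are the products of the letters before, between
and after the points of $V$ (an empty product is $1_\cA$). Define a linear map
$L\colon T(\cA)\to T(\cA)$ by $L(1)=1$ and
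\begin{equation}\label{eq:L}
L(a_1\otimes\cdots\otimes a_n)=\sum_{V\subset[n]}
\psi(g_0)\psi(g_1)\cdots\psi(g_r)\,a_V,\qquad a_\emptyset=1 .
\end{equation}

\begin{theorem}\label{th:identity}
Suppose that the $\cA_i$ are conditionally free. Let $(P_1,\dots,P_N)$ be a
cyclically alternating sequence of centered elements $P_k\in T(\cA_{i_k})$,
and put $P=P_1\otimes\cdots\otimes P_N$. Then, for every $t\in\CC$,
\begin{equation}\label{eq:identity}
\omega(P)-\prod_{k=1}^N\varphi(P_k)
=\big(\omega-[\varphi]+t[\psi]\big)(P)
=\cck\big(L(P_1)\otimes\cdots\otimes L(P_N)\big).
\end{equation}
\end{theorem}
\begin{proof}
See Sections~\ref{sec:MK} and~\ref{sec:cumulants}.
\end{proof}

The three members of \eqref{eq:identity} correspond to the three items of
Theorem~\ref{th:main}, so all the implications are obtained together.

Several ingredients come from earlier work. The first equality in
\eqref{eq:identity} is a form of \cite[Theorem 1.9]{ACG23}. The expression of
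$[\chi]$ as a trace is \cite[Proposition 1.4]{ACG23}; it is found in
\cite{Ker98} for one variable and in \cite{FH23} for tracial states, and
Zazueta-Obeso \cite{Zaz26} expands this trace in moments. We reprove both
results. The map $L$ is the inverse of the free Wick map of Ebrahimi-Fard,
Patras, Tapia and Zambotti \cite{EPTZ20}, whose values are Anshelevich's free
Appell polynomials \cite{Ans04}. Our formula \eqref{eq:CL} is a cyclic
counterpart of the factorization of these polynomials for free variables.
Finite rank perturbations were related to conditional freeness in
\cite{CDG22}, and the rule in Lemma~\ref{lem:trace} has the shape of cyclic
Boolean independence \cite{AHL23}. To our knowledge, what is new here is the
reading of \eqref{eq:defcumulants} as a trace of the same kind as $[\chi]$,
the second equality in \eqref{eq:identity}, and the resulting proof.

\subsection{Organization of the paper}

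Section~\ref{sec:trace} recalls the classical cumulants and proves the trace
formula. In Section~\ref{sec:ccf} we apply it to the inverse Markov--Krein
transform and to the moment-cumulant formula, and we deduce
Theorem~\ref{th:main}.

\section{Conditional freeness and finite rank perturbations}\label{sec:trace}

\subsection{Background and notation}\label{sec:background}

A block of $\pi\in\nc(n)$ is \emph{inner} if it lies between two points of
another block, and \emph{outer} otherwise. For $\chi\in\{\psi,\varphi\}$, the
cumulants $\kappa^{\chi|\psi}$ are defined recursively by
\[
\chi(a_1\cdots a_n)=\sum_{\pi\in\nc(n)}\
\prod_{B\text{ outer}}\kappa^{\chi|\psi}(a_B)
\prod_{B\text{ inner}}\kappa^{\psi}(a_B),
\qquad \kappa^\psi:=\kappa^{\psi|\psi}.
\]
The only result that we quote is the following classical one, which does not
involve $\omega$. See \cite[Theorem 11.16]{NS06} for freeness and
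\cite[Section 3]{BLS96} for conditional freeness; it is recalled in this form
in \cite[Proposition 2.5]{CLS26}.

\begin{theorem}[Speicher; Bo\.zejko, Leinert and Speicher]\label{th:BLS}
Unital subalgebras are conditionally free relatively to $(\psi,\varphi)$ if
and only if $\kappa^\psi$ and $\kappa^{\varphi|\psi}$ vanish on all mixed
sequences.
\end{theorem}

Fix $\chi\in\{\psi,\varphi\}$. We embed $\cA$ by left multiplication in the
algebra $\End(\cA)$ of linear maps $\cA\to\cA$, and we extend $\chi$ by
$\chi(X):=\chi(X(1_\cA))$. Let $p$ be the rank one projection
\[
p(x)=\chi(x)1_\cA ,
\]
and let $\Tr$ be the usual trace of finite rank operators. We have
$pXp=\chi(X)p$. The operator $XpY$ is $x\mapsto\chi(Y(x))X(1_\cA)$, so
$\chi(XpY)=\chi(X)\chi(Y)$ and $\Tr(XpY)=\chi(YX)$. Therefore, for $r\geq1$
and $X_0,\dots,X_r\in\End(\cA)$,
\begin{align}
\chi(X_0\,p\,X_1\cdots p\,X_r)&=\chi(X_0)\chi(X_1)\cdots\chi(X_r),
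\label{eq:state}\\
\Tr(X_0\,p\,X_1\cdots p\,X_r)&=\chi(X_1)\cdots\chi(X_{r-1})\,\chi(X_rX_0).
\label{eq:tr}
\end{align}
Let $\cF_i$ be the span of the operators $apb$ with $a,b\in\cA_i$. Since
$pap=\chi(a)p$, it contains every product of elements of $\cA_i\cup\{p\}$ in
which $p$ occurs.

We shall also allow coefficients in a unital algebra $R$. We denote by
$\End(\cA)\odot R$ the tensor product algebra (keeping the symbol $\otimes$
for the product of $T(\cA)$), and we write $X$ for $X\odot1$. The functionals
$\chi$ and $\Tr$ act on the first factor, and thus take values in $R$.

\subsection{The trace formula}

\begin{lemma}\label{lem:trace}
Suppose that the $\cA_i$ are conditionally free, and let
$\chi\in\{\psi,\varphi\}$. Let $(c_1,\dots,c_N)$ be a cyclically alternating
sequence of centered elements $c_k\in\cA_{i_k}$, and let
$X_k\in c_k+\cF_{i_k}\odot R$. Then
\[
\Tr(X_1\cdots X_N-c_1\cdots c_N)
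=\chi(X_1)\cdots\chi(X_N)-\chi(c_1)\cdots\chi(c_N).
\]
\end{lemma}

\begin{proof}
Write $X_k$ as $c_k$ plus finitely many terms $apb\odot u$, with
$a,b\in\cA_{i_k}$ and $u\in R$, and expand both sides. The term made of the
$c_k$ alone cancels. Every other term has the same coefficient in $R$ on both
sides. It therefore suffices to prove
\begin{equation}\label{eq:monomial}
\Tr(Y_1\cdots Y_N)=\chi(Y_1)\cdots\chi(Y_N)
\end{equation}
when $Y_k=a_kpb_k$, with $a_k,b_k\in\cA_{i_k}$, for $k$ in a non-empty set
$S\subset[N]$, and $Y_k=c_k$ for $k\notin S$. Read the indices modulo $N$, and
let $k'$ be the first integer after $k$ which belongs to $S$ modulo $N$. By
\eqref{eq:tr},
\[
\Tr(Y_1\cdots Y_N)=\prod_{k\in S}\chi(b_k\,c_{k+1}\cdots c_{k'-1}\,a_{k'}).
\]
Each sequence $(b_k,c_{k+1},\dots,c_{k'-1},a_{k'})$ is alternating, because
$i_j\neq i_{j+1}$ for all $j$ modulo $N$. If each of its two end terms is
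either centered or equal to $1_\cA$, then \eqref{eq:cfree}, applied after
dropping the units, gives
\[
\chi(b_k\,c_{k+1}\cdots c_{k'-1}\,a_{k'})
=\chi(b_k)\chi(c_{k+1})\cdots\chi(c_{k'-1})\chi(a_{k'}).
\]
By linearity, this holds for arbitrary end terms. Taking the product over
$k\in S$ and using $\chi(a_kpb_k)=\chi(a_k)\chi(b_k)$, we obtain
\eqref{eq:monomial}.
\end{proof}

\section{Cyclic conditional freeness}\label{sec:ccf}

In Sections~\ref{sec:MK} and~\ref{sec:cumulants}, $P_1,\dots,P_N$ and $P$ are
as in Theorem~\ref{th:identity}. We apply Lemma~\ref{lem:trace} with
$c_k=m(P_k)$, first to the perturbation $a\mapsto a-pa$ and then to the
perturbation $a\mapsto a+p\odot a$.

\subsection{The inverse Markov--Krein transform}\label{sec:MK}

\begin{proposition}\label{prop:MK}
For $\chi\in\{\psi,\varphi\}$, we have $[\chi](P)=\chi(P_1)\cdots\chi(P_N)$.
\end{proposition}

\begin{proof}
Put $q=\id-p$, and let $\rho\colon T(\cA)\to\End(\cA)$ be the unital
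homomorphism such that $\rho(a)=qa=a-pa$ for $a\in\cA$.

Insert $\id=p+q$ between the letters of a product $a_1\cdots a_n$ and sort the
terms by the position of the first $p$. By \eqref{eq:state}, the functionals
$\chi(a_1qa_2\cdots qa_n)$ satisfy the recursion \eqref{eq:boolean}, so they
are the Boolean cumulants. Now insert $p+q$ in front of every letter, and let
$V$ be the set of letters preceded by $p$. The set $V=\emptyset$ gives
$\rho(a_1\otimes\cdots\otimes a_n)$. By \eqref{eq:tr}, the trace of any other
term is the summand indexed by $V$ in \eqref{eq:MK}. Taking the empty word
into account, we get
\begin{equation}\label{eq:MKtrace}
[\chi](Q)=\varepsilon(Q)-\Tr\big(\rho(Q)-m(Q)\big),\qquad Q\in T(\cA).
\end{equation}

We have $\rho(P_k)\in m(P_k)+\cF_{i_k}$. Moreover
$\chi(\rho(P_k))=\varepsilon(P_k)$, because $\chi$ vanishes on the range of
$q$. Lemma~\ref{lem:trace} with $R=\CC$ thus gives
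\[
\Tr\big(\rho(P)-m(P)\big)=\varepsilon(P)-\chi(P_1)\cdots\chi(P_N),
\]
and we conclude by \eqref{eq:MKtrace}.
\end{proof}

In particular $[\psi](P)=0$. This proves the first equality in
\eqref{eq:identity}, and shows that the middle member equals $D\omega(P)$ for
every $t$.

\subsection{The moment-cumulant formula}\label{sec:cumulants}

Fix the set $V$ in \eqref{eq:defcumulants}. A non-crossing partition having
$V$ as a block amounts to a non-crossing partition of each gap of $V$. The sum
of the free cumulants over these partitions is the product of the
$\psi$-moments of the gaps. In the notation of \eqref{eq:L}, the definition of
the cumulants therefore reads $D\omega=\cck\circ C$, where $C(1)=0$ and
\begin{equation}\label{eq:C}
C(a_1\otimes\cdots\otimes a_n)=\sum_{\emptyset\neq V\subset[n]}
\psi(g_1)\cdots\psi(g_{r-1})\,\psi(g_rg_0)\,a_V .
\end{equation}
It follows by induction on $n$ that $\cck$ is \emph{invariant under rotation}
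of words. Indeed, $D\omega$ is tracial, the term $V=[n]$ is the word itself,
and rotating the word together with $V$ preserves the gaps and changes each
shorter word $a_V$ at most by a rotation.

\begin{proposition}\label{prop:CL}
We have
\begin{equation}\label{eq:CL}
C(P)=L(P_1)\otimes\cdots\otimes L(P_N).
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi=\psi$ and $R=T(\cA)$. Let $\sigma\colon T(\cA)\to\End(\cA)\odot R$
be the unital homomorphism such that $\sigma(a)=a\odot1+p\odot a$ for
$a\in\cA$. Then
\[
\sigma(a_1\otimes\cdots\otimes a_n)
=\sum_{V\subset[n]}(g_0\,p\,g_1\cdots p\,g_r)\odot a_V .
\]
Comparing \eqref{eq:state} with \eqref{eq:L}, and \eqref{eq:tr} with
\eqref{eq:C}, we see that
\[
L(Q)=\psi(\sigma(Q)),\qquad C(Q)=\Tr\big(\sigma(Q)-m(Q)\big),
\qquad Q\in T(\cA).
\]
Since $\sigma(P_k)\in m(P_k)+\cF_{i_k}\odot R$ and $\psi(P_k)=0$, formula
\eqref{eq:CL} is Lemma~\ref{lem:trace} for $X_k=\sigma(P_k)$.
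\end{proof}

Applying $\cck$ to \eqref{eq:CL} gives
$D\omega(P)=\cck(L(P_1)\otimes\cdots\otimes L(P_N))$. This completes the proof
of Theorem~\ref{th:identity}.

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

Each of the three items implies that the $\cA_i$ are conditionally free: (1)
and (2) by definition, and (3) by Theorem~\ref{th:BLS}. We may therefore
assume that they are. Then the mixed $\kappa^\psi$ and $\kappa^{\varphi|\psi}$
vanish, the $T(\cA_i)$ are free with respect to $\psi=\psi\circ m$, and
\eqref{eq:identity} holds. Let $(P_1,\dots,P_N)$ range over all the sequences
of Theorem~\ref{th:identity}.

The first member of \eqref{eq:identity} always vanishes if and only if (1)
holds, because $m$ maps the centered elements of $T(\cA_i)$ onto those of
$\cA_i$. The second member always vanishes if and only if (2) holds, by
definition.

For the third member, note that the image of a word under $L$ is that word
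plus a linear combination of shorter subwords. Hence $L$ is a bijection of
each $T(\cA_i)$. The constant term of $L(Q)$ is $\psi(Q)$, so $L$ maps the
centered elements of $T(\cA_i)$ onto $\bar T(\cA_i)$. Thus the third member
always vanishes if and only if
\[
\cck(w_1\otimes\cdots\otimes w_N)=0
\]
for all cyclically alternating sequences of non-empty words
$w_k\in\bar T(\cA_{i_k})$. Every such word $w_1\otimes\cdots\otimes w_N$ is
mixed. Conversely, every mixed word takes this form after a rotation: make it
start at a letter whose index in $I$ differs from that of the preceding
letter, and group consecutive letters with the same index. Since $\cck$ is
invariant under rotation, the third member always vanishes if and only if (3)
holds. \qed

\begin{example}
With $W=L^{-1}$, Theorem~\ref{th:identity} computes all mixed cumulants of
conditionally free algebras. For a cyclically alternating sequence of
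non-empty words,
\[
\cck(w_1\otimes\cdots\otimes w_N)
=\omega\big(W(w_1)\otimes\cdots\otimes W(w_N)\big)
-\prod_{k=1}^N\varphi\big(W(w_k)\big).
\]
If $a,a'\in\cA_1$ and $b\in\cA_2$ are centered, then $W(b)=b$ and
$W(a\otimes a')=a\otimes a'-\psi(aa')1$, so
\[
\cck(a,a',b)=\omega(aa'b)-\psi(aa')\,\omega(b)
-\big(\varphi(aa')-\psi(aa')\big)\varphi(b).
\]
\end{example}

\begin{remark}\label{rk:nonunital}
For subalgebras $\mathcal B_i$ which do not contain $1_\cA$, the independences
refer, as usual, to the algebras $\cA_i=\CC1_\cA+\mathcal B_i$. Theorem
\ref{th:main} remains true with $T(\mathcal B_i)$ in item (2) and with
arguments taken from the $\mathcal B_i$ in item (3). The proof is the same,
since $T(\mathcal B_i)$ is stable under $L$ and $m$ maps it onto $\cA_i$. One
only needs to add that $\kappa^\psi$ and $\kappa^{\varphi|\psi}$ vanish in
order at least two when an argument is $1_\cA$, which is Theorem~\ref{th:BLS}
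for the pair of subalgebras $\CC1_\cA$ and $\cA$.
\end{remark}

\end{document}
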